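\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\boldsymbol{F}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\Y}{\boldsymbol{Y}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\co}{\boldsymbol{c}}
\newcommand{\ba}{\bigstar}
\newcommand{\bt}{\blacktriangle}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}
\title[Power series extensions of the $v$-operation]{Power series extensions of the $v$-operation and discrete class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Krull domain $D$ has a discrete class group if the natural map
$\Cl(D)\to\Cl(D[[T]])$ is bijective. We decide whether this property is
inherited by power series rings, polynomial rings and rings of fractions,
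with no assumption of Noetherianity or on the characteristic. It passes to
$D[[X_1,\dots,X_n]]$ and to polynomial rings in any set of indeterminates.
It does not pass to rings of fractions: we construct a domain $D$ and a
multiplicative set $S$ such that $D[[T]]$ is factorial and $D_S[[T]]$ is
not. The proofs compare two extensions of the $v$-operation to power
series, one defined by contents and the other by overrings.
\end{abstract}

\maketitle

\section{Preliminaries}

Throughout, $D$ is a Krull domain, $K$ is its quotient field, and $\PP$ is
the set of its height-one primes. ``Almost all $P$'' means all but finitely
many $P\in\PP$. The letter $T$ denotes one indeterminate, and
$\X=(X_1,\dots,X_n)$ with $n\geq1$. We write $R^\times$ for the group of
units of a ring $R$.

For a domain $R$, let $\F(R)$ be the set of its nonzero fractional ideals.
A \emph{star operation} of $R$ is a closure operation on $\F(R)$ that fixes
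$R$ and commutes with multiplication by nonzero elements of the quotient
field. The largest one is the \emph{$v$-operation}, $A^v:=(R:(R:A))$, and
$A$ is \emph{divisorial} if $A=A^v$. For $E\in\F(D)$ one has
$E^v=\bigcap_{P\in\PP}ED_P$. The divisorial ideals of $D$, modulo the
principal ones, form the \emph{class group} $\Cl(D)$, which vanishes
exactly when $D$ is a UFD. By a \emph{gcd} of a nonzero fractional ideal
$A$ of a UFD we mean a generator of $A^v$.

The following standard facts will be used; see \cite{Fo, Ma}.
\begin{enumerate}
\item[(F1)] The ring $D[[\X]]$ and all polynomial rings over $D$ are Krull
domains.
\item[(F2)] If $R$ is a regular Noetherian UFD, then so is $R[[T]]$
\cite{Bu, Sa}.
\item[(F3)] If $R\subseteq R'$ is a flat extension of Noetherian UFDs, then
a gcd of $A\in\F(R)$ is a gcd of $AR'$. This follows from going-down.
\item[(F4)] Let $\Sigma\subseteq\PP$ be finite and nonempty. The
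localization of $D$ at the complement of $\bigcup_{P\in\Sigma}P$ is a PID,
and weak approximation holds in $K$ for the valuations attached to
$\Sigma$. If $\Delta\subseteq\PP\setminus\Sigma$ is finite, then some
element of $D$ lies in every member of $\Delta$ and in no member of
$\Sigma$.
\end{enumerate}

The assignment $E\mapsto E[[\X]]$ induces an injective homomorphism
$$j_n:\Cl(D)\longrightarrow\Cl(D[[X_1,\dots,X_n]])$$
(see Proposition \ref{ext}). Following Danilov \cite{Da}, one says that $D$
has a \emph{discrete class group}, or is a \emph{DCG domain}, if $j_1$ is
bijective. Thus $D[[T]]$ is a UFD if and only if $D$ is both a UFD and a
DCG domain.

\smallskip

This paper deals with the permanence problem for discrete class groups: if
$D$ is a DCG domain, is the same true of its power series rings, its
polynomial rings and its rings of fractions? The subject goes back to
Samuel \cite{Sa}, who found a UFD $D$ for which $D[[T]]$ is not a UFD.
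Bayart \cite{Ba} asked whether $D[[X,Y]]$ is a UFD whenever $D[[T]]$ is,
and Landweber \cite{La} asked whether $k[Y_1,Y_2,\dots][[T]]$ is a UFD for
a field $k$. For normal Noetherian domains, Danilov studied the cokernel of
$j_1$ through formal line bundles. This led to cohomological criteria for
discreteness, in particular in characteristic zero when resolution of
singularities is available; see \cite{Da, Fo, Li}.

The closest recent work concerns trivial class groups. Jones and Paran
\cite{JP} answered Landweber's question affirmatively. We also recall a
2026 announcement, by V.-H. Tran and coauthors, of an affirmative answer to
Bayart's question. We quote both from memory and use neither. We claim no
priority for those two statements, which are special cases of Corollary
\ref{ufd}. To our knowledge, the three permanence questions have remained
open for arbitrary Krull domains, and the last two even for UFDs. We answer
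all three.

Our setup parallels the work of Chang, Fontana and Park \cite{CFP}. They
extend an operation $\star$ from $D$ to $D[X]$ by applying $\star$ to the
content of each multiple $zA$ of a module $A$, dividing by $z$, and
intersecting over $z$ \cite[Theorem 2.1]{CFP}. They then compare this
largest extension with the one given by a family of overrings
\cite[Proposition 4.2]{CFP}. We make both constructions for power series.
Discreteness of the class group says that a single multiplier $z$ suffices
in the first construction. Our main step shows that the two constructions
then agree. The second one is computed in regular local rings, where the
number of variables can be changed.

\smallskip

In Section 2 we introduce the two extensions and prove this comparison in
one variable (Theorem \ref{one}). In Section 3 we deduce that $j_n$ is
bijective for every $n$ as soon as it is bijective for one $n$ (Theorem
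\ref{main}), and that every polynomial ring over a DCG domain is a DCG
domain (Theorem \ref{poly}). In Section 4 we show that factoriality of
$D[[T]]$ forces Krull's intersection theorem for two-generated ideals of
$D$. This leads to a UFD with a discrete class group having a ring of
fractions that is not a DCG domain (Theorem \ref{loc}).

\section{Two Extensions of the $v$-Operation}

Here we translate discreteness of the class group into a statement about
gcd's in the regular local rings $D_P[[T]]$. Fields are DCG domains by
(F2), so in this section we assume that $D\neq K$.

\smallskip

For $A\subseteq K[[\X]]$, let $\co(A)$ be the $D$-module generated by all
coefficients of all members of $A$. For $A\in\F(D[[\X]])$ and $P\in\PP$,
let $\gamma_P(A)$ be a gcd of $AD_P[[\X]]$; it is determined up to a unit
of $D_P[[\X]]$. Set
\begin{align*}
A^{\bt}&:=\bigcap\{z^{-1}\co(zA)^v[[\X]]\mid 0\neq z\in(D[[\X]]:A)\},\\
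A^{\ba}&:=\bigcap\{\gamma_P(A)D_P[[\X]]\mid P\in\PP\}.
\end{align*}
Part (2) below is the power series form of \cite[Corollary 2.6(1)]{CFP}.

\begin{proposition}\label{ext}
With the above notation:
\begin{enumerate}
\item $\ba$ is a star operation of $D[[\X]]$.
\item $A^{\ba}\subseteq A^{\bt}=A^v$ for all $A\in\F(D[[\X]])$.
\item $(ED[[\X]])^{\ba}=(ED[[\X]])^{\bt}=E^v[[\X]]$ for all $E\in\F(D)$.
\item $j_n$ is an injective homomorphism. It is surjective if and only if,
for each $A$, the intersection defining $A^{\bt}$ equals one of its terms.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We have $\bigcap_PD_P[[\X]]=D[[\X]]$ and $\gamma_P(zA)=z\gamma_P(A)$.
Hence $zA\subseteq D[[\X]]$ implies $zA^{\ba}\subseteq D[[\X]]$, and so
$A^{\ba}\in\F(D[[\X]])$. The operation is extensive and preserves
inclusions. It is idempotent because $\gamma_P(A^{\ba})=\gamma_P(A)$.

(2) For $E\in\F(D)$, the ideal
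$E^v[[\X]]=\bigcap\{x^{-1}D[[\X]]\mid 0\ne x\in(D:E)\}$ is divisorial.
Therefore $A^v\subseteq z^{-1}\co(zA)^v[[\X]]\subseteq z^{-1}D[[\X]]$ for
each $z$. Intersecting gives $A^{\bt}=A^v$, and $A^{\ba}\subseteq A^v$ by
(1).

(3) A generator of $ED_P$ serves as $\gamma_P(ED[[\X]])$. Thus
$(ED[[\X]])^{\ba}=E^v[[\X]]$, which is divisorial, and (2) applies.

(4) By (3), $j_n$ is a homomorphism. If $E[[\X]]=hD[[\X]]$, then taking
constant terms gives $E=h(0)D$; so $j_n$ is injective. If the class of
$A^v$ is in the image, write $A^v=z^{-1}E[[\X]]$ with $E\subseteq D$
divisorial. Then $\co(zA)^v\subseteq E$, and the term indexed by $z$ is
$A^v$. The converse is clear.
\end{proof}

We list the monomials in $\X$ as $1=\mu_0<\mu_1<\mu_2<\cdots$, comparing
first total degrees, then the exponents of $X_n$, then those of $X_{n-1}$,
and so on. The \emph{initial monomial} of a nonzero series is the least
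monomial occurring in it, and its coefficient is the \emph{initial
coefficient}. Both are multiplicative.

Call a nonzero ideal $A\subseteq D[[\X]]$ \emph{split} if there are
$h\in K[[\X]]$ and $\kappa_P\in K^\times$ such that $\kappa_Ph$ is a gcd of
$AD_P[[\X]]$ for every $P\in\PP$.

\begin{lemma}\label{split}
If $A$ is split, with $h$ and $\kappa_P$ as above, then
$E:=\bigcap_P\kappa_PD_P$ is a divisorial fractional ideal of $D$ with
$ED_P=\kappa_PD_P$ for all $P$. Moreover, $h$ lies in the quotient field of
$D[[\X]]$, and $A^{\ba}=A^{\bt}=hE[[\X]]$.
\end{lemma}
\begin{proof}
Fix $0\neq f\in A$. The initial coefficient of $\kappa_Ph$ lies in $D_P$
and divides that of $f$. Hence $\kappa_P\in D_P^\times$ for almost all $P$,
which gives the first assertion. By definition $A^{\ba}=hE[[\X]]$, so
$xh\in D[[\X]]$ for $x\in E$. Thus $h$ is in the quotient field and
$A^{\ba}$ is divisorial. Now apply Proposition \ref{ext}(2).
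\end{proof}

The next definitions are an elementary substitute for Danilov's formal line
bundles. For $r\geq1$, let $N_r$ be the ideal of $K[[\X]]$ consisting of
the series in which $\mu_0,\dots,\mu_{r-1}$ do not occur. In one variable,
$N_r=T^rK[[T]]$. Consider the groups
$$U_P:=K^\times D_P[[\X]]^\times,\qquad U_{P,r}:=U_P\,(1+N_r).$$
A unit $u$ of $K[[\X]]$ is in $U_{P,r}$ if and only if the coefficients of
$\mu_0,\dots,\mu_{r-1}$ in $u/u(0)$ lie in $D_P$. Hence
$\bigcap_rU_{P,r}=U_P$. By a \emph{family} we mean a collection
$(u_P)_{P\in\PP}$ of units of $K[[\X]]$. It is \emph{trivial}
(respectively, \emph{$r$-trivial}) if there is $y\in K[[\X]]^\times$ with
$u_P\in yU_P$ (respectively, $u_P\in yU_{P,r}$) for all $P$. One can always
take $y(0)=1$. Every family is $1$-trivial.

\begin{lemma}\label{families}
Let $(u_P)$ be a family.
\begin{enumerate}
\item If it is $r$-trivial for arbitrarily large $r$, then it is trivial.
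\item Suppose that $r\geq1$ and $u_P\equiv1+c_P\mu_r\pmod{N_{r+1}}$ for all
$P$. Then $(u_P)$ is $(r+1)$-trivial if and only if some $c\in K$ satisfies
$c-c_P\in D_P$ for all $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For every $r$ choose $y_r$ with $y_r(0)=1$ and $u_P\in y_rU_{P,r}$ for
all $P$. Since $y_r/y_{r+1}\in\bigcap_PU_{P,r}$, this quotient is congruent
modulo $N_r$ to a unit of $D[[\X]]$. Multiplying $y_2,y_3,\dots$
successively by such units, we arrange that $y_{r+1}\equiv y_r\pmod{N_r}$.
The limit $y$ satisfies $u_P/y\in\bigcap_rU_{P,r}=U_P$.

(2) If $c$ exists, take $y=1+c\mu_r$. Conversely, let $y=u_Pw_P$ with
$y(0)=1$ and $w_P\in U_{P,r+1}$. The coefficient $c$ of $\mu_r$ in $y$ is
$c_P$ plus the coefficient of $\mu_r$ in $w_P$, and the latter lies in
$D_P$.
\end{proof}

We now turn to one variable. Multiplication by a power of $T$ does not
affect splitting. If $A\subseteq D[[T]]$ is not contained in $(T)$, then
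$(\gamma_P(A))$ is a family, and $A$ is split exactly when this family is
trivial. In this case
$$\Sigma(A):=\{P\in\PP\mid\gamma_P(A)\notin D_P[[T]]^\times\}$$
is finite, because its members contain the constant term of every element
of $A$. If $\Sigma(A)$ is empty, then $A$ is split.

\begin{lemma}\label{move}
Let $A\not\subseteq(T)$ be an ideal of $D[[T]]$ with
$\Sigma:=\Sigma(A)\neq\emptyset$. There are $f,g\in D[[T]]$ with nonzero
constant terms, and $b\in D$, such that the following hold for
$\Delta:=\{P\in\PP\setminus\Sigma\mid f(0)\in P\}$.
\begin{enumerate}
\item If $P\in\Sigma$, then $f$ is a gcd of $AD_P[[T]]$, $g\in fD_P[[T]]$,
and $b\notin P$.
\item If $P\in\Delta$, then $g(0)\notin P$ and $b\in f(0)D_P$.
\end{enumerate}
In particular, $g/f\in D_P[[T]]$ for every $P\notin\Delta$.
\end{lemma}
\begin{proof}
Write $\gamma_P=\gamma_P(A)$, and let $J$ be the ideal of constant terms of
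elements of $A^{\ba}$. We first show that $JD_P=\gamma_P(0)D_P$ for each
$P$. The inclusion $\subseteq$ is clear. The ideal
$\gamma_P^{-1}AD_P[[T]]$ lies in no height-one prime of the two-dimensional
local ring $D_P[[T]]$, so it contains some $T^k$. Write
$T^k\gamma_P=\sum x_if_i$ with $f_i\in A$ and $x_i\in D_P[[T]]$. Truncate
the $x_i$ modulo $T^{k+1}$ and multiply by a common denominator
$s\in D\setminus P$. This gives an element $T^kq\in A$ with $q\in D[[T]]$
and $q(0)=s\gamma_P(0)$. For each $Q\in\PP$, the prime $T$ of $D_Q[[T]]$
does not divide $\gamma_Q$, so $\gamma_Q$ divides $q$. Thus $q\in A^{\ba}$,
which proves the other inclusion.

By (F4), for every finite nonempty $\Gamma\subseteq\PP$, one element of $J$
generates $JD_P$ for all $P\in\Gamma$. An element of $A^{\ba}$ with this
constant term is associated to $\gamma_P$ in $D_P[[T]]$ for all
$P\in\Gamma$. Choose $f$ in this way for $\Gamma=\Sigma$, and then $g$ for
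$\Gamma=\Sigma\cup\Delta$. For $b$, take a high power of an element lying
in all members of $\Delta$ and in no member of $\Sigma$.
\end{proof}

When $D$ is Noetherian, the next theorem follows from the flatness of
$D[[T]]\subseteq D_P[[T]]$. In general flatness is not available, and
series with no common divisor over $D$ might acquire one over $D_P$. To
handle this we take a norm of degree $e$ and substitute $dT+T^e$, where $d$
is a unit at $\Sigma$ and is highly divisible at $\Delta$. The substitution
is an automorphism at $\Sigma$. At $\Delta$ it is so close to $T^e$ that
the norm factors again.

\begin{theorem}\label{one}
A Krull domain $D\neq K$ is a DCG domain if and only if every nonzero ideal
of $D[[T]]$ is split.
\end{theorem}
\begin{proof}
Sufficiency follows from Lemma \ref{split}. Assume that $D$ is a DCG
domain. It is enough to treat an ideal $A\not\subseteq(T)$ with
$\Sigma:=\Sigma(A)\neq\emptyset$. Let $f,g,b,\Delta$ be as in Lemma
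\ref{move}. Fix an integer $e\geq2$ whose image in $D$ lies in no member of
$\Sigma$; every large prime number qualifies. By Lemma \ref{families}(1),
it suffices to show that $(\gamma_P(A))$ is $e$-trivial.

For $q\in K[[T]]$, define $\Nm(q)\in K[[T]]$ by requiring $\Nm(q)(T^e)$ to
be the determinant of multiplication by $q$ on the free $K[[T^e]]$-module
$K[[T]]$, with basis $1,T,\dots,T^{e-1}$. The map $\Nm$ is multiplicative,
preserves $D[[T]]$ and each $D_P[[T]]$, and satisfies $\Nm(q)(0)=q(0)^e$.
By the Cayley--Hamilton theorem,
$$\Nm(f)(T^e)=ff^*\quad\text{for some }f^*\in D[[T]].$$

{\bf Claim 1.} {\sl There is $d_0\in D$, lying in no member of $\Sigma$,
with the following property. Given a divisor $\eta_P$ of $\Nm(f)$ in
$D_P[[T]]$ for each $P\in\Sigma$, there is $k\in K[T]$ with $k(0)=1$ such
that $\eta_P\in kU_{P,e}$ for $P\in\Sigma$ and $k(d_0T)\in D_P[T]$ for
$P\notin\Sigma$.}

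Up to units there are only finitely many tuples $(\eta_P)_{P\in\Sigma}$.
For each of them, use weak approximation to choose $k$ with $k(0)=1$ whose
coefficients of $T,\dots,T^{e-1}$ are $P$-adically close to those of
$\eta_P/\eta_P(0)$ for all $P\in\Sigma$. If they are close enough, the
first $e$ coefficients of $k\eta_P(0)/\eta_P$ lie in $D_P$. Only finitely
many primes outside $\Sigma$ are poles of a coefficient of one of the
chosen polynomials, so (F4) provides $d_0$.

\smallskip

Now put
$$m:=2e-1,\qquad d_1:=d_0b^{em},\qquad d:=e^2d_1,\qquad\varphi:=dT+T^e,$$
and let $F:=\Nm(f)(\varphi)$ and $G:=\Nm(g)(\varphi)$. Then $d$ lies in no
member of $\Sigma$. Also $F(0)=f(0)^e=f(0)f^*(0)$ and $G(0)=g(0)^e$.

{\bf Claim 2.} {\sl $d_1^{\,j}G\in(F,T^{mj})D[[T]]$ for all $j\geq1$.}

If $P\notin\Delta$, then $G/F=\Nm(g/f)(\varphi)\in D_P[[T]]$. If
$P\in\Delta$, the coefficient of $T^i$ in $G/F$ lies in
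$F(0)^{-i-1}D_P\subseteq b^{-e(i+1)}D_P$. Hence the first $mj$ coefficients
of $d_1^{\,j}G/F$ lie in $D$, and the claim follows.

{\bf Claim 3.} {\sl There are $u,u^*\in D[[T]]$ such that $uu^*\in FD[[T]]$
and}
$$u\equiv fG,\qquad u^*\equiv f^*G\pmod{T^e}.$$

Let $C:=D[[T]]/FD[[T]]$. Since $F(0)\neq0$, the element $T$ is a
nonzerodivisor of $C$. If $q\in(F,T^i)$ for all $i$, then every coefficient
of $q/F$ lies in $D$. So $FD[[T]]$ is closed, and $C$ is $T$-adically
separated and complete. Put $z:=d_1/T^m\in C[1/T]$. By Claim 2,
$p(z)G\in C$ for each polynomial $p\in D[Z]$. We can therefore define
$$\lambda:D[Z][[T]]\longrightarrow C,\qquad
\sum_ip_i(Z)T^i\longmapsto\sum_iT^i\,(p_i(z)G).$$
This map is additive and sends $T^iD[Z][[T]]$ into $T^iC$. We have
$$\lambda(w)\lambda(w')=G\lambda(ww'),\qquad
\lambda(q)=qG\ \text{ for }q\in D[[T]],$$
because these identities hold for polynomials and extend by continuity.
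Since $T^e+e^2T^{2e}z=\varphi$, the same argument, applied to the
truncations of $\Nm(f)$, gives
\begin{equation}\label{zero}
\lambda\bigl(\Nm(f)(T^e+e^2T^{2e}Z)\bigr)=FG=0 .
\end{equation}

The polynomial $((1+eZ)^e-1)/e^2$ lies in $Z+Z^2\mathbb Z[Z]$, so it has a
compositional inverse $\theta\in Z\mathbb Z[[Z]]$. Then $\omega:=1+e\theta$
satisfies $\omega^e=1+e^2Z$. Let $\rho:=T\omega(T^eZ)\in D[Z][[T]]$. We
have $\rho\equiv T\pmod{T^e}$ and $\rho^e=T^e+e^2T^{2e}Z$. As
$f(\rho)f^*(\rho)=\Nm(f)(\rho^e)$, equation \eqref{zero} shows that
$\lambda(f(\rho))\lambda(f^*(\rho))=0$. The two factors are congruent to
$fG$ and $f^*G$ modulo $T^eC$. Suitable lifts of them are the required $u$
and $u^*$.

{\bf Claim 4.} {\sl There are $h\in K[[T]]^\times$ and
$\kappa_P\in K^\times$ such that, for every $P$, the series
$h_P:=\kappa_Ph$ lies in $D_P[[T]]$ and divides $F$ and $u$ there, while
$F/h_P$ divides $u^*$ there.}

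Since $D$ is a DCG domain, $(F,u)^{\bt}=(F,u)^v=hE[[T]]$ for a divisorial
$E\in\F(D)$ and an element $h$ of the quotient field of $D[[T]]$. Choose
$\kappa_P\in E$ generating $ED_P$. Then $h_P\in(F,u)^v\subseteq D[[T]]$ and
$F,u\in h_PD_P[[T]]$. In particular $h\in K[[T]]$ and $h(0)\neq0$. By Claim
3, $u^*(F,u)\subseteq FD[[T]]$. Hence $u^*(F,u)^v\subseteq FD[[T]]$, and so
$F$ divides $u^*h_P$.

\smallskip

It remains to determine $h$ modulo $U_{P,e}$ for each $P$.

Let $P\in\Delta$. Then $G$ is a unit of $D_P[[T]]$. So $h_P(0)$ divides
$f(0)$, and $(F/h_P)(0)$ divides $f^*(0)$, in $D_P$. The product of these
two divisors is $f(0)f^*(0)$. Hence $h_P(0)$ is associated to $f(0)$, and
$u/h_P$ is a unit of $D_P[[T]]$. As $u\equiv fG\pmod{T^e}$, we get
$h\in fU_{P,e}$.

Let $P\in\Sigma$. Since $d\notin P$, the substitution $T\mapsto\varphi$ is
an automorphism of $D_P[[T]]$. Thus $h_P=\eta_P(\varphi)$ for a divisor
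$\eta_P$ of $\Nm(f)$. Take $k$ as in Claim 1 for this tuple $(\eta_P)$. The
substitution maps $U_{P,e}$ into itself, and $\varphi\equiv dT\pmod{T^e}$.
Hence $h\in k(dT)U_{P,e}$.

If $P\notin\Sigma\cup\Delta$, then $F$ is a unit of $D_P[[T]]$, so
$h\in U_P$; also $f\in U_P$.

Finally, $k(dT)\in U_P$ for all $P\notin\Sigma$, because $d_0$ divides $d$.
Put $y:=fk(dT)/h$. The three cases give $y\in fU_{P,e}$ for $P\in\Sigma$
and $y\in U_{P,e}$ for $P\notin\Sigma$. That is,
$\gamma_P(A)\in yU_{P,e}$ for every $P$.
\end{proof}

\begin{corollary}\label{gcd}
If $D$ is a DCG domain, then $\ba=\bt$ on $\F(D[[T]])$. If $D[[T]]$ is a
UFD, then a gcd of two nonzero elements of $D[[T]]$ is also their gcd in
every $D_P[[T]]$.
\end{corollary}
\begin{proof}
Combine Theorem \ref{one} with Lemma \ref{split}. In the second case $D$ is
a UFD, so $E$ is principal and we may take $\kappa_P=1$ for all $P$.
\end{proof}

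\section{Adjunction of Indeterminates}

Theorem \ref{one} reduces our problem to the triviality of families. This
can be tested on monomial curves, by a form of Kronecker's substitution. We
treat power series rings first and then polynomial rings.

\begin{proposition}\label{two}
If $D\neq K$ is a DCG domain, then every nonzero ideal $A$ of $D[[X,Y]]$ is
split.
\end{proposition}
\begin{proof}
Write $\gamma_P=\gamma_P(A)$, and let $\gamma_0$ be a gcd of $AK[[X,Y]]$.
The ring $K[[X,Y]]$ is a completion of a localization of $D_P[[X,Y]]$, so
it is flat over it. By (F3), $u_P:=\gamma_P/\gamma_0$ is a unit of
$K[[X,Y]]$. We must show that the family $(u_P)$ is trivial. Put
$B_P:=\gamma_P^{-1}AD_P[[X,Y]]$. This ideal lies in no height-one prime of
$D_P[[X,Y]]$.

{\bf Claim 1.} {\sl There is $m\geq1$ such that $(X,Y)^m\subseteq B_P$ for
almost all $P$.}

Choose $m\geq 1$ with $\gamma_0(X,Y)^m\subseteq AK[[X,Y]]$. For each
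monomial $\mu$ of degree $m$, write $\gamma_0\mu$ as a combination of
elements of $A$ with coefficients in $K[[X,Y]]$. Truncating these
coefficients in high degree and clearing denominators, we find
$f_\mu\in A$ with the same initial monomial as $\gamma_0\mu$. Almost all
$P$ contain none of the initial coefficients of the $f_\mu$. For such a
$P$, the series $f_\mu/\gamma_P\in B_P$ has initial monomial $\mu$, and its
initial coefficient is a unit of $D_P$. By triangularity these $m+1$ series
generate $(X,Y)^m$ modulo $(X,Y)^{m+1}$ in $D_P[[X,Y]]$. Nakayama's lemma
gives the claim.

\smallskip

For $N\geq1$, let $\varphi_N$ be the substitution $X\mapsto T^N$,
$Y\mapsto T^{N+1}$. It sends $X^iY^j$ to $T^{N(i+j)+j}$. Consequently,
\begin{equation}\label{order}
\deg\varphi_N(\mu_s)>\deg\varphi_N(\mu_r)\quad\text{whenever $s>r$ and
$N>\deg\mu_r$.}
\end{equation}
In particular, a given nonzero series has nonzero image for all large $N$.

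{\bf Claim 2.} {\sl For all large $N$, each of the ideals
$\varphi_N(B_P)D_P[[T]]$, $P\in\PP$, is nonzero and has a power of $T$ as a
gcd.}

These ideals are nonzero once $\varphi_N(A)\neq0$. By Claim 1, only
finitely many $P$ need further attention; fix one. Suppose that a prime
element $q$ of $D_P[[T]]$, not associated to $T$, divides all of
$\varphi_N(B_P)$. The inverse image $Q$ of $(q)$ in $D_P[[X,Y]]$ contains
$B_P$ and $X^{N+1}-Y^N$, but not $X$. Since $D_P[[X,Y]]$ is local of
dimension three, $Q$ is one of the finitely many minimal primes of $B_P$.
If the same $Q$ arose from $N$ and from $N'>N$, then
$$X^{(N+1)N'}\equiv Y^{NN'}\equiv X^{(N'+1)N}\pmod Q .$$
Then $X^{NN'+N}(1-X^{N'-N})\in Q$, whence $X\in Q$, a contradiction. Thus
only finitely many $N$ are excluded.

{\bf Claim 3.} {\sl The family $(\varphi_N(u_P))$ is trivial for all large
$N$.}

By Claim 2, the ideal $\varphi_N(A)D_P[[T]]$ has a gcd of the form
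$T^{k_P}\varphi_N(\gamma_0)\varphi_N(u_P)$. By Theorem \ref{one}, there is
$h\in K[[T]]$ such that this element lies in $hU_P$ for all $P$. Comparing
orders in $T$ shows that $k_P=k$ is independent of $P$. Hence
$h/(T^k\varphi_N(\gamma_0))$ is a unit of $K[[T]]$ that trivializes the
family.

\smallskip

We now show by induction that $(u_P)$ is $r$-trivial for all $r$. Suppose
that it is $r$-trivial. Dividing by a common unit of $K[[X,Y]]$ and by
elements of the groups $U_P$, we may assume that
$u_P\equiv1+c_P\mu_r\pmod{N_{r+1}}$ for all $P$. This affects neither
Claim 3 nor $(r+1)$-triviality. Take $N$ large and write
$\varphi_N(\mu_r)=T^s$. By \eqref{order},
$$\varphi_N(u_P)\equiv1+c_PT^s\pmod{T^{s+1}}.$$
Claim 3 and Lemma \ref{families}(2), in one variable, give $c\in K$ with
$c-c_P\in D_P$ for all $P$. By the same lemma in two variables, $(u_P)$ is
$(r+1)$-trivial. Lemma \ref{families}(1) completes the proof.
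\end{proof}

\begin{theorem}\label{main}
For a Krull domain $D$, the following are equivalent.
\begin{enumerate}
\item $D$ is a DCG domain.
\item $j_n:\Cl(D)\to\Cl(D[[X_1,\dots,X_n]])$ is bijective for every
$n\geq1$.
\item $j_n$ is bijective for some $n\geq1$.
\end{enumerate}
When they hold, every $D[[X_1,\dots,X_n]]$ is a DCG domain.
\end{theorem}
\begin{proof}
By (F2) we may assume that $D\neq K$. The map $j_n$ is the composite of the
injective maps
$$\Cl(D)\to\Cl(D[[X_1]])\to\cdots\to\Cl(D[[X_1,\dots,X_n]]).$$
Hence (2)$\Rightarrow$(3)$\Rightarrow$(1). Assume (1). By Proposition
\ref{two} and Lemma \ref{split}, $j_2$ is surjective. So the second map
above is surjective, that is, the Krull domain $D[[X_1]]$ is a DCG domain.
Induction gives the last assertion, and (2) follows.
\end{proof}

For infinitely many polynomial variables we use retractions, a device also
found in \cite{JP}.

\begin{lemma}\label{union}
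Let the Krull domain $D$ be a directed union of subrings $D_i$ that are DCG
domains. Suppose that, for each $i$, there is a ring retraction $D\to D_i$,
and $P\cap D_i$ has height at most one for all $P\in\PP$. Then $D$ is a DCG
domain.
\end{lemma}
\begin{proof}
We may assume that $D\ne K$. Let $A,\Sigma,f,g,b,\Delta$ be as in Lemma
\ref{move}, and let $r\geq1$. By Theorem \ref{one} and Lemma
\ref{families}(1), it suffices to show that $(\gamma_P(A))$ is $r$-trivial.
Choose $D_i$ containing $b$, $g(0)$ and the first $r$ coefficients of $f$.
It is not a field, since $f(0)$ is a nonzero nonunit of $D$. Let
$\bar f,\bar g\in D_i[[T]]$ be obtained by applying the retraction to the
coefficients of $f,g$. Then $\bar f\equiv f\pmod{T^r}$ and
$\bar g(0)=g(0)$. Since $b$ lies in every member of $\Delta$, we have
$g/f\in D[1/b][[T]]$. The retraction extends to $D[1/b]$, so
$\bar g/\bar f\in D_i[1/b][[T]]$.

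By Theorem \ref{one} for $D_i$, the family of gcd's of $(\bar f,\bar g)$ is
trivialized by a series $y$ over the quotient field of $D_i$. Let
$P\in\PP$ and $Q:=P\cap D_i$. If $P\in\Sigma$, then $f(0)\in Q$ and
$b\notin Q$. The gcd at $Q$ is therefore $\bar f$, and
$y\in\bar fU_P\subseteq fU_{P,r}$. If $P\notin\Sigma$ and $Q\neq0$, then
$f(0)\notin Q$ or $g(0)\notin Q$. The gcd at $Q$ is then $1$, and
$y\in U_P$. If $Q=0$, the quotient field of $D_i$ lies in $D_P$, and again
$y\in U_P$. Thus $\gamma_P(A)\in yU_{P,r}$ for all $P$.
\end{proof}

\begin{theorem}\label{poly}
If $D$ is a DCG domain, then so is $D[\Y]$ for every set $\Y$ of
indeterminates.
\end{theorem}
\begin{proof}
Lemma \ref{union} applies to the polynomial subrings of $D[\Y]$ in finitely
many of the variables. By induction it is therefore enough to treat one
variable $Y$, and by (F2) we may assume that $D\neq K$. Put
$$R:=D[Y][[X]],\qquad R^P:=D_P[Y][[X]],\qquad R^0:=K[Y][[X]].$$
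The rings $R^P$ and $R^0$ are Noetherian UFDs by (F2). Both $R^0$ and
$D_P[[X,Y]]$ are flat over $R^P$.

Let $A\subseteq R$ be a divisorial ideal. After dividing by a power of $X$,
we may assume that $f(0,Y)\neq0$ for some $f\in A$. Let $\gamma_P$ and
$\gamma_0$ be gcd's of $AR^P$ and $AR^0$. By (F3),
$$\gamma_P=\kappa_P\gamma_0u_P,\qquad\kappa_P\in K^\times,\quad
u_P\in1+XR^0 .$$
Since $\kappa_P\gamma_0(0,Y)$ is a divisor of $f(0,Y)$ in $D_P[Y]$, we have
$\kappa_P\in D_P^\times$ for almost all $P$. By (F3), $\gamma_P$ is also a
gcd of $AD_P[[X,Y]]$. So Proposition \ref{two} shows that $(u_P)$ is a
trivial family in $K[[X,Y]]$, whichever gcd's are chosen.

Suppose that $r\geq1$ and $u_P\equiv1+c_PX^r\pmod{X^{r+1}}$ for all $P$,
with $c_P\in K[Y]$; this holds for $r=1$. Write $y=u_Pw_P$ with
$y\in K[[X,Y]]$, $y(0,0)=1$ and $w_P\in D_P[[X,Y]]^\times$. Then
$y(0,Y)=w_P(0,Y)$ for all $P$, so this series is a unit of $D[[Y]]$.
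Dividing by it, we may assume that it is $1$. The coefficient
$c\in K[[Y]]$ of $X^r$ in $y$ then satisfies $c-c_P\in D_P[[Y]]$ for all
$P$.

Write $\gamma_0=\sum g_iX^i$ with $g_i\in K[Y]$. The coefficient of $X^r$
in $\gamma_P$ is $\kappa_P(g_r+g_0c_P)$, and it lies in $D_P[Y]$. By
Gauss's lemma, $c_P\in D_P[Y]$ for almost all $P$. Truncate $c$ beyond the
degrees of the finitely many remaining $c_P$. This gives $c'\in K[Y]$ with
$c'-c_P\in D_P[Y]$ for all $P$. Multiply $\gamma_0$ by $1+c'X^r$, and each
$\gamma_P$ by $1+(c'-c_P)X^r$. The new gcd's satisfy
$u_P\equiv1\pmod{X^{r+1}}$.

We repeat this for $r=1,2,\dots$. The resulting products converge
$X$-adically to units, so the gcd's can be chosen with
$\gamma_P=\kappa_P\gamma_0$ for all $P$. With $E:=\bigcap_P\kappa_PD_P$, we
obtain
$$A\subseteq A':=\bigcap_P\gamma_PR^P=\gamma_0\,E[Y][[X]].$$
If $z\in(R:A)$, then $z\gamma_P\in R^P$ for all $P$, and so
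$zA'\subseteq R$. Thus $A'\subseteq A^v=A$. It follows that $\gamma_0$ is
in the quotient field of $R$, and that the class of $A$ comes from the
divisorial ideal $E[Y]$ of $D[Y]$.
\end{proof}

\begin{corollary}\label{ufd}
If $D[[T]]$ is a UFD, then $D[\Y][[X_1,\dots,X_n]]$ is a UFD for every set
$\Y$ of indeterminates and every $n\geq1$.
\end{corollary}
\begin{proof}
The ring $D[\Y]$ is a UFD, and it is a DCG domain by Theorem \ref{poly}.
Apply Theorem \ref{main}.
\end{proof}

\section{Rings of Fractions}

The remaining permanence question has a negative answer. We first give a
necessary condition and a sufficient condition for discreteness.

\begin{proposition}\label{krull}
If $D[[T]]$ is a UFD and $a,b\in D$ generate a proper ideal, then
$\bigcap_n(a,b)^n=0$.
\end{proposition}
\begin{proof}
The domain $D$ is a UFD, so the assertion is clear if $(a,b)$ lies in a
proper principal ideal. Assume then that $a$ and $b$ are nonzero and
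coprime. The intersection equals $I:=\bigcap_n(a^n,b^n)$. Let $\pi$ be a
prime factor of $b$, and let $\pi c'\in I$. In an equation
$\pi c'=a^nx+b^{n+1}y$, the prime $\pi$ divides $x$; hence $c'\in I$. So if
$I\neq0$, it contains a nonzero $c$ coprime to $b$.

Write $c=a^nx_n+b^ny_n$ for $n\geq1$. From
$a^n(ax_{n+1}-x_n)=b^n(y_n-by_{n+1})$ we see that $b^n$ divides
$ax_{n+1}-x_n$. Put $f:=ab-T$. Then
$$g:=f\sum_{n\geq0}\frac{x_{n+1}}{b^{n+1}}T^n
=ax_1+\sum_{n\geq1}\frac{ax_{n+1}-x_n}{b^n}T^n\in D[[T]].$$
If $b\notin P$, then $f$ divides $g$ in $D_P[[T]]$. If $b\in P$, then
$g(0)=c-by_1\notin P$. By Corollary \ref{gcd}, a gcd $h$ of $f$ and $g$ in
$D[[T]]$ therefore has $h(0)$ associated to $a$. So $f=hh'$ with $h'(0)$
associated to $b$. Comparing coefficients of $T$ gives $-1\in(a,b)$, a
contradiction.
\end{proof}

The next criterion belongs to the classical Noetherian theory (cf.\
\cite{Da, Fo}). We include a short proof.

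\begin{lemma}\label{cm}
Let $D$ be a Cohen--Macaulay Noetherian domain such that $D_Q$ is regular
for every prime $Q$ of height at most two. Then $D$ is a DCG domain.
\end{lemma}
\begin{proof}
The domain $D$ is normal, and we may assume that $D\ne K$. Let
$A\not\subseteq(T)$ be an ideal of $D[[T]]$, and suppose that
$(\gamma_P(A))$ is $r$-trivial. There are then a polynomial $y\in K[T]$
with $y(0)=1$ and series $u_P=1+c_PT^r+\cdots$ such that
$\gamma_P(A)\in yu_PU_P$. For almost all $P$, both $y$ and $\gamma_P(A)$
lie in $U_P$, and so $c_P\in D_P$. Choose a nonzero nonunit $x\in D$ with
$xc_P\in D_P$ for all $P$. The elements $xc_P$ define an element $\xi$ of
$\prod_{P\ni x}D_P/xD_P$, the total quotient ring of $D/xD$.

Let $Q\ni x$ have height two. By (F2), $D_Q$ is a DCG domain. Theorem
\ref{one} and Lemma \ref{families}(2), applied over $D_Q$, give $c'\in K$
with $c'-c_P\in D_P$ for all $P\subseteq Q$. Then $xc'\in D_Q$ represents
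$\xi$ at $Q$. Thus $\xi$ lies in each localization of $D/xD$ at a
height-one prime. As $D/xD$ is Cohen--Macaulay, $\xi\in D/xD$. Write a lift
of $\xi$ to $D$ as $xc$, with $c\in K$. Then $c-c_P\in D_P$ for all $P$, so
the family is $(r+1)$-trivial. By induction, Lemma \ref{families}(1) and
Theorem \ref{one} finish the proof.
\end{proof}

\begin{theorem}\label{loc}
Let $k$ be a field and let $W$ be the set of finite words in $0$ and $1$,
including the empty word $\emptyset$. Put
$$D:=k[a,b,s_w,c_w\mid w\in W]\big/(s_wc_w-ac_{w0}-bc_{w1}\mid w\in W),$$
and let $S$ be the multiplicative set generated by the $s_w$. Then:
\begin{enumerate}
\item $D[[X_1,\dots,X_n]]$ is a UFD for every $n\geq1$.
\item $D_S[[T]]$ is not a UFD.
\end{enumerate}
In particular, a ring of fractions of a DCG domain need not be a DCG
domain.
\end{theorem}
\begin{proof}
For $i\geq0$, let $D_i$ be the $k$-algebra with generators $a$, $b$, $s_w$
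($|w|<i$) and $c_w$ ($|w|\leq i$), subject to the above relations for
$|w|<i$. Sending all other generators to $0$ defines a left inverse of
$D_i\to D$. So the $D_i$ form a chain of retracts of $D$ whose union is
$D$.

{\bf Claim 1.} {\sl Each $D_i$ is a UFD and a DCG domain.}

Modulo $a$ and $b$, the relations become the monomials $s_wc_w$, which
involve disjoint sets of variables. Hence $a$, $b$ and the relations form a
regular sequence of homogeneous polynomials, in any order. It follows that
$D_i$ is Cohen--Macaulay and that $a,b$ is a regular sequence on $D_i$ in
either order. Moreover, $D_i/(a,b)$ is reduced.

Eliminating the $c_{w0}$ shows that $D_i[1/a]$ is the polynomial ring over
$k[a,a^{-1}]$ in $b$, $c_\emptyset$, and the $s_w$ and $c_{w1}$ with
$|w|<i$. Therefore $D_i$ and $D_i/bD_i$ are domains. By symmetry $a$ is a
prime element too, and $D_i$ is a UFD by Nagata's criterion. The rings
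$D_i[1/a]$ and $D_i[1/b]$ are regular. A height-two prime $Q$ containing
$a$ and $b$ is minimal over the radical ideal $(a,b)$, so $a,b$ generate
the maximal ideal of $(D_i)_Q$. Lemma \ref{cm} now applies.

{\bf Claim 2.} {\sl $D$ is a UFD, and its height-one primes contract to
primes of height at most one in each $D_i$.}

Let $\pi$ be a prime element of $D_i$ not associated to $a$, and let
$l\geq i$. Then $\pi$ is prime in $D_l[1/a]$, which is a polynomial ring
over $D_i[1/a]$. The retraction shows that $a$ does not divide $\pi$ in the
UFD $D_l$. Hence $\pi$ is prime in $D_l$, as is $a$. So prime elements of
$D_i$ stay prime in $D$, and $D$ is a UFD. If a height-one prime $P$ of $D$
contains a nonzero element of $D_i$, then $P=\pi D$ for a prime element
$\pi$ of $D_i$. The retraction gives $P\cap D_i=\pi D_i$.

\smallskip

(1) By the two claims and Lemma \ref{union}, $D$ is a UFD and a DCG domain.
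Apply Theorem \ref{main}.

(2) In $D_S$ we have $c_w=s_w^{-1}(ac_{w0}+bc_{w1})$ for all $w$. By
induction, every $c_w$ lies in $(a,b)^nD_S$ for all $n$. Also
$c_\emptyset\neq0$, since $D_0=k[a,b,c_\emptyset]$ is a polynomial ring.
The ideal $(a,b)D_S$ is proper, because there is a homomorphism $D_S\to k$
sending each $s_w$ to $1$ and all other generators to $0$. By Proposition
\ref{krull}, $D_S[[T]]$ is not a UFD. Since $D_S$ is a UFD, it is not a DCG
domain.
\end{proof}

\begin{remark}\rm
(a)\, Inverting the $s_w$ with $|w|<i$ turns $D_i$ into a polynomial ring
over a Laurent polynomial ring. Thus the UFD $D_S$ is the union of a chain
of regular Noetherian UFDs, to which its height-one primes contract with
height at most one. So the retractions cannot be omitted from Lemma
\ref{union}.

(b)\, The domain in Theorem \ref{loc} is not Noetherian, and $S$ is not
finitely generated. We do not know whether $D[1/s]$ must be a DCG domain
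when $D$ is one and $0\neq s\in D$.
\end{remark}

\end{document}
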